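# Smooth Schubert varieties in parabolic category 𝒪 and the singular blocks of Sartori's categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sartori described certain subquotients of the regular block of $\mathcal O(\mathfrak{gl}_n)$ using one family of smooth Schubert varieties. We give a cellular basis and a closed multiplication formula for the corresponding algebra in every Lie type, every integral block and every parabolic category, for all rationally smooth Schubert varieties. When the varieties and their intersections are smooth, we realise the algebra by convolution on the cohomology of subvarieties of a Springer or Spaltenstein fibre. This proves a conjecture of Sartori. We also show that every singular block of his $\mathfrak{gl}(1|1)$-categorification is a base change of an Ozsváth–Szabó algebra.

## 1. Introduction

### 1.1 Previous results

In [S2], Sartori categorified tensor products of $U_q(\mathfrak{gl}(1|1))$-modules by subquotients $\mathcal Q_k(\mathbf a)$ of $\mathcal O(\mathfrak{gl}_n)$, where $\mathbf a$ is a composition of $n$. In [S1] he described the regular block $\mathbf a=(1^n)$ by an explicit graded cellular algebra $A_{n,k}$. He conjectured [S1, Introduction] that $A_{n,k}$ can be recovered by a convolution product, in the manner of Stroppel–Webster [SW], on the cohomology of closed attracting varieties in the hook Springer fibre.

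The best later result I know is due to Lauda–Manion [LM]. They show that $A_{n,k}$ is the quotient of the Ozsváth–Szabó algebra $\mathcal B_l(n,k)$ of [OS] by $k$ elementary symmetric polynomials, and that $\mathcal B_l(n,k)$ is a flat deformation of it. Lauda–Licata–Manion [LLM] identify this deformation with a hypertoric convolution algebra. These results concern regular blocks.

For maximal parabolics in type A, the basic algebras are described in [BS], and by convolution in [SW]. For general parabolics, the bases of [LW] and the algebras of [W] describe morphisms between projectives that are usually decomposable. The results below concern indecomposable projectives.

### 1.2 Notation

Let $G\supset B\supset T$ be a connected complex reductive group, a Borel subgroup and a maximal torus, with Weyl group $W$. Category $\mathcal O$ refers to the Langlands dual Lie algebra. Fix an integral weight $\lambda$ with $\lambda+\rho$ dominant and dot-stabiliser $W_\lambda$. Fix also a set $J$ of simple reflections, which we identify with simple roots.

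Let $X=G/Q$, where $Q\supset B$ has Weyl group $W_\lambda$. Its $T$-fixed points form the set $\Lambda=W/W_\lambda$, with the Bruhat order. Write $C_w$ for the Bruhat cell of $w$, $X_w$ for its closure, and $|w|=\dim X_w$. Put $H=H^*(X;\mathbb C)$, with basis $\sigma^w$ dual to the classes $[X_w]$.

The parabolic category $\mathcal O^J_\lambda$ has simple objects $L_x=L(x\cdot\lambda)$ and projective covers $P^J_x$, indexed by
$$\Lambda^J=\{x\in\Lambda: sx>x\text{ for all }s\in J\}.$$
For $\Sigma\subset\Lambda^J$ put
$$A_\Sigma=\bigoplus_{x,y\in\Sigma}\operatorname{Hom}(P^J_x,P^J_y).$$
Its module category is the Serre quotient of $\mathcal O^J_\lambda$ that retains exactly the simples indexed by $\Sigma$. Finally, define
$$\Omega_x=\{w\le x: sw\not\le x\text{ for all }s\in J\},\qquad X_x^\circ=\bigcup_{w\in\Omega_x}C_w .$$

### 1.3 New results

**Theorem A.** *Suppose $X_x$ is rationally smooth for every $x\in\Sigma$.*

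1. *There is an isomorphism $\operatorname{Hom}(P^J_x,P^J_y)\cong H_*^{BM}(X_x^\circ\cap X_y^\circ)$. The cells give a basis $c^w_{yx}$, $w\in\Omega_x\cap\Omega_y$, with $\deg c^w_{yx}=|x|+|y|-2|w|$.*
2. *Fix $y\in\Sigma$. For $v\le y$ let $M_v$ be the matrix $(\langle\sigma^a\sigma^b,[X_v]\rangle)_{a,b\le y}$. Then $M_y$ is invertible, and*
$$c^u_{zy}\,c^v_{yx}=\sum_{\substack{w\in\Omega_z\cap\Omega_x\\ w\le u,\ w\le v}}(M_y^{-1}M_v)_{uw}\;c^w_{zx}.$$
3. *This is a graded cellular basis of $A_\Sigma$ for the reversed Bruhat order.*

For the next theorem, embed $T^*X$ in $X\times\mathfrak g$, where $\mathfrak g=\operatorname{Lie}G$, using a nondegenerate invariant form. Let $e=\sum_{\alpha\in J}e_\alpha$ be a sum of simple root vectors. Let $\mathfrak u$ be the nilradical of the standard parabolic subalgebra attached to $J$. The Spaltenstein fibre and its closed attracting varieties are
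$$\mathcal S=\{p\in X:(p,e)\in T^*X\},\qquad Y_x=\overline{\mathcal S\cap C_x}.$$
When $Q=B$, the variety $\mathcal S$ is the Springer fibre. For smooth $X_x$ with conormal bundle $\mathcal N_x$, put
$$\widetilde Y_x=\{(p,\xi)\in\mathcal N_x:\xi\in e+\mathfrak u\}.$$
A list of subscripts denotes an intersection, so that $Y_{zyx}=Y_z\cap Y_y\cap Y_x$.

**Theorem B.** *Suppose $X_\Gamma$ is smooth for every list $\Gamma$ of one, two or three elements of $\Sigma$. Then each $\widetilde Y_\Gamma$ is smooth, and $p\mapsto(p,e)$ induces an isomorphism $H^*(\widetilde Y_\Gamma)\cong H^*(Y_\Gamma)$. There is an algebra isomorphism*
$$A_\Sigma\cong\bigoplus_{x,y\in\Sigma}H^*(Y_y\cap Y_x),$$
*where the product of $\alpha\in H^*(Y_{zy})$ and $\beta\in H^*(Y_{yx})$ is*
$$\alpha*\beta=(-1)^r\,\iota_*\big(\alpha|_{\widetilde Y_{zyx}}\cup\beta|_{\widetilde Y_{zyx}}\big).$$
*Here $\iota:\widetilde Y_{zyx}\hookrightarrow\widetilde Y_{zx}$ is the inclusion and $r=|y|-\dim X_{zy}-\dim X_{yx}+\dim X_{zyx}$. In particular, $\operatorname{End}(P^J_x)\cong H^*(Y_x)$ as rings whenever $X_x$ is smooth.*

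Now take $G=GL_n$ and a composition $\mathbf a=(a_1,\dots,a_\ell)$ of $n$ with positive parts. Then $X$ is the variety of flags $0=F_0\subset\dots\subset F_\ell=\mathbb C^n$ with $\dim F_i/F_{i-1}=a_i$. Put $m=n-k$. We assume $0\le m\le\ell$, since otherwise $\mathcal Q_k(\mathbf a)=0$. For $m$-element subsets $S,S'\subset\{1,\dots,\ell\}$ set
$$b_i(S)=k+|S\cap[1,i]|,\qquad I_j(S,S')=\{i:b_i(S)=b_i(S')=k+j\}.$$
Write $U_I=\prod_{i\in I}U_i$, with $U_\emptyset=1$, and $a(I)=\sum_{i\in I}a_i$. Define
$$\mathcal B=\bigoplus_{S,S'}\frac{\mathbb Z[U_1,\dots,U_\ell]}{(U_{I_1(S,S')},\dots,U_{I_m(S,S')})}\,f_{SS'},\qquad f_{SS'}f_{S'S''}=\prod_iU_i^{g_i}\,f_{SS''},$$
where
$$2g_i=|b_i(S)-b_i(S')|+|b_i(S')-b_i(S'')|-|b_i(S)-b_i(S'')|.$$
Products with unequal middle indices are zero. The product is well defined because each $i\in I_j(S,S'')$ either lies in both $I_j(S,S')$ and $I_j(S',S'')$ or has $g_i\ge1$. The algebra $\mathcal B$ is the Ozsváth–Szabó algebra $\mathcal B_l(\ell,\ell-m)$, written using generating intervals [OS, §3]. The subset $S$ corresponds to the state $\{i-1:i\notin S\}$.

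**Theorem C.** *Let $U_i$ act on $H$ as the top Chern class of $(F_i/F_{i-1})^*$, and put*
$$A_k(\mathbf a)=\mathcal B\otimes_{\mathbb Z[U_1,\dots,U_\ell]}H,\qquad \deg f_{SS'}=\sum_i a_i\,|b_i(S)-b_i(S')|.$$

1. *For every $\mathbf a$, we have $\mathcal Q_k(\mathbf a)\simeq\operatorname{gmod-}A_k(\mathbf a)$. The $(S,S')$ summand has dimension $k!\prod_{j=1}^m a(I_j(S,S'))\big/\prod_i a_i!$.*
2. *Theorems A and B apply to $A_k(\mathbf a)$.*
3. *A polynomial ring over $\mathcal B$ in $n-\ell$ central variables is a flat $k$-parameter deformation of the integral form $\mathcal B\otimes_{\mathbb Z[U]}H^*(X;\mathbb Z)$.*
4. *Translation out of and onto walls is induction and restriction along the explicit homomorphisms (5.3) below.*

The case $\mathbf a=(1^n)$ of parts 1 and 3 is the result of Sartori and Lauda–Manion. Part 2 proves Sartori's conjecture and extends it to all singular blocks. In Section 6 we write this convolution entirely inside the hook fibre.

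The use of cyclic Soergel modules together with a dimension count follows [S1]. For $J=\emptyset$, the description of morphisms by homology is standard; compare [CG, §8.6]. Signed pull–push products appear in [SW] and [BLPW]. The condition $sw\not\le x$ occurs in Lusztig's work on totally nonnegative Springer fibres [Lu], and in Karp–Precup's classification of Richardson components of Springer fibres [KP].

## 2. Results we use

Write $P_x$ and $\Delta_w$ for the projective and Verma modules of $\mathcal O_\lambda$, and $\Delta^J_w$ for the parabolic Verma modules.

**(F1)** ([So]; see also [BGS, §3].) Soergel's functor $\mathbb V:\mathcal O_\lambda\to H\text{-mod}$ is fully faithful on projectives, and $\mathbb VP_x\cong IH^*(X_x)$. The standard grading is obtained by centring these modules at degree zero. Under $\mathbb V$, translation out of a wall is extension of scalars.

**(F2)** (Kazhdan–Lusztig theorem.) The multiplicity $[\Delta_w:L_x]$ is the total dimension of the stalk of $IC(X_x)$ at $w$. If $X_x$ is rationally smooth, it is $1$ for $w\le x$ and $0$ otherwise.

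**(F3)** ([Hu, Ch. 9].) The category $\mathcal O^J_\lambda$ is the Serre subcategory generated by the $L_x$ with $x\in\Lambda^J$. For $w,x\in\Lambda^J$ put $d_{wx}=[\Delta^J_w:L_x]$. Then
$$d_{wx}=\sum_{\tau\in W_J}\operatorname{sgn}(\tau)[\Delta_{\tau w}:L_x],\qquad \dim\operatorname{Hom}(P^J_x,P^J_y)=\sum_{w\in\Lambda^J}d_{wx}d_{wy}.$$

Following Sartori, call a map of Soergel modules *illicit* if it factors through a direct sum of modules $IH^*(X_z)$ with $z\notin\Lambda^J$. By (F1) and (F3), $\operatorname{Hom}(P^J_x,P^J_y)$ is $\operatorname{Hom}_H(\mathbb VP_x,\mathbb VP_y)$ modulo the illicit maps.

**(F4)** ([HR, Theorem 1.3.1].) Let $\mathbb C^*$ act on a smooth quasi-projective variety $Z$, with projective fixed locus, so that all limits as $t\to0$ exist. The *core* is the set of points that also have a limit as $t\to\infty$. Its inclusion in $Z$ induces an isomorphism in cohomology.

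## 3. Proof of Theorem A

Let $G_s\supset B$ be the minimal parabolic subgroup of a simple reflection $s$. Since $G_sX_w=X_{\max(w,sw)}$, for $w\le x$ we have
$$w\notin\Omega_x\iff G_sX_w\subset X_x\text{ for some }s\in J.\tag{3.1}$$
Thus $\Omega_x$ is an upper set in $\{w\le x\}$, and $X_x^\circ$ is open in $X_x$. Also $\Omega_x\subset\Lambda^J$.

**Step 1: all morphisms.** For $w\in\Lambda$ let $D_w=H_*(X_w)$. This is the $H$-submodule of $H_*(X)$ spanned by the $[X_u]$ with $u\le w$. The restriction $H\to H^*(X_w)$ is surjective; call its kernel $K_w$. The space $D_w$ is the orthogonal of the ideal $K_w$, so
$$D_w=\{\xi\in H_*(X):K_w\,\xi=0\}.$$

For $x\in\Sigma$, rational smoothness gives $\mathbb VP_x\cong H^*(X_x)\cong D_x$, the last map being cap product with $[X_x]$. Hence $D_x\cong H/K_x$, and evaluation at $[X_x]$ gives
$$\operatorname{Hom}_H(D_x,D_y)\cong D_x\cap D_y=H_*(X_x\cap X_y).\tag{3.2}$$
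For $w\le x,y$, let $c^w_{yx}$ be the map $[X_x]\mapsto[X_w]$. In $D_y$ the class $[X_w]$ has degree $|y|-2|w|$. So $c^w_{yx}$ has degree $|x|+|y|-2|w|$.

**Step 2: $c^w_{yx}$ is illicit if $w\notin\Omega_x\cap\Omega_y$.** By (3.1), choose $s\in J$ such that $G_sX_w$ lies in $X_x$ or in $X_y$. Let $Z\to X_w$ be a Bott–Samelson resolution, and put $Z'=G_s\times^BZ$. Then $Z'$ is smooth and projective, contains $Z$, and maps $G_s$-equivariantly onto $G_sX_w$.

By the decomposition theorem, the $H$-module $H^*(Z')\cong H_*(Z')$ is a direct sum of shifted modules $IH^*(X_z)$ with $X_z$ stable under $G_s$. Every such $z$ lies outside $\Lambda^J$.

If $G_sX_w\subset X_x$, consider the composite of pullbacks, Poincaré duality and pushforward
$$H^*(X_x)\to H^*(Z')\to H^*(Z)\cong H_*(Z)\to H_*(X_y).$$
If $G_sX_w\subset X_y$, consider instead
$$H^*(X_x)\to H^*(Z)\cong H_*(Z)\to H_*(Z')\to H_*(X_y).$$
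Each composite is $H$-linear and sends $1$ to $[X_w]$. It therefore equals $c^w_{yx}$, which is thus illicit.

**Step 3: the remaining maps are independent in the quotient.** Let $w\in\Omega_x$, with minimal representative $\dot w\in W$. Since $w\in\Lambda^J$, the element $\dot w$ is minimal in $W_J\dot w$.

Let $1\ne\tau\in W_J$, and choose $s\in J$ with $s\le\tau$. The subword property gives $s\dot w\le\tau\dot w$. Since $sw\not\le x$, it follows that $\tau w\not\le x$. By (F2) and (F3), $d_{wx}=1$.

All the numbers $d_{wx}$ are nonnegative, so
$$\dim\operatorname{Hom}(P^J_x,P^J_y)\ge|\Omega_x\cap\Omega_y|.$$
Together with Step 2, this shows that the illicit maps are exactly the span of the $c^w_{yx}$ with $w\notin\Omega_x\cap\Omega_y$. Under (3.2), this span is the kernel of the surjective restriction
$$H_*(X_x\cap X_y)\to H^{BM}_*(X^\circ_x\cap X^\circ_y).\tag{3.3}$$
This proves part 1.

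**Step 4: products.** The matrix $M_y$ is invertible by Poincaré duality on $X_y$. For $a,v\le y$ we have $\sigma^a\cap[X_v]=\sum_w(M_v)_{aw}[X_w]$. Hence $h_u=\sum_a(M_y^{-1})_{ua}\sigma^a$ satisfies $h_u\cap[X_y]=[X_u]$. Consequently
$$c^u_{zy}c^v_{yx}([X_x])=h_v\cap[X_u]=h_uh_v\cap[X_y]=h_u\cap[X_v].\tag{3.4}$$
This is the intersection product of $[X_u]$ and $[X_v]$ in $X_y$. It lies in $D_u\cap D_v$, and its coefficient at $[X_w]$ is $(M_y^{-1}M_v)_{uw}$. Discarding illicit terms gives part 2.

Formula (3.4) is symmetric in $u$ and $v$, so $c^w_{yx}\mapsto c^w_{xy}$ is an anti-automorphism. Modulo terms with $w<v$, the product $c^u_{zy}c^v_{yx}$ is zero if $v\notin\Omega_z$. Otherwise it is $c^v_{zx}$ times a scalar independent of $x$. These are the cellular axioms. The index set at $w$ is $\{x\in\Sigma:w\in\Omega_x\}$, and the degree function is $|x|-|w|$. ∎

Rational smoothness cannot be dropped. For $J=\emptyset$, (F2) and (F3) show that $\dim\operatorname{End}(P_x)=|\Omega_x|$ only if $X_x$ is rationally smooth.

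## 4. Proof of Theorem B

Let $N$ be the unipotent radical of $B$. Write its Lie algebra as $\mathfrak n=\mathfrak n_J\oplus\mathfrak u$, and put $N_J=\exp\mathfrak n_J$. The element $e$ is regular nilpotent in the Levi subalgebra of $J$. So its $B$-orbit in $\mathfrak n/\mathfrak u$ is open, and $N_J\cdot e=e+[\mathfrak n_J,\mathfrak n_J]$.

**Step 1: tangent spaces.** The weights of $T_wX$ are distinct, pairwise nonproportional roots. For such a weight $\beta$, the component through $w$ of the fixed locus of $(\ker\beta)^\circ$ is the $T$-stable curve joining $w$ and $s_\beta w$. This curve lies in a Schubert variety exactly when both endpoints do.

The fixed locus of a torus in a smooth variety is smooth, and its tangent space is the fixed subspace. So for smooth $X_x$ and $w\le x$,
$$\beta\text{ is a weight of }T_wX_x\iff s_\beta w\le x.\tag{4.1}$$

Each $X_\Gamma$ is connected, smooth and $B$-stable, hence is a Schubert variety. By (4.1), $T_wX_\Gamma=\bigcap_{x\in\Gamma}T_wX_x$. All these tangent spaces are spanned by subsets of one weight basis. Sums and intersections therefore distribute, and inclusion–exclusion shows that $\dim\sum_{x\in\Gamma}T_wX_x$ is independent of $w$.

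Every point is a $B$-translate of a fixed point. Hence the intersections are clean, $\Theta_\Gamma=\sum_{x\in\Gamma}TX_x$ is a vector bundle on $X_\Gamma$, and $\mathcal N_\Gamma$ is the total space of its annihilator. In particular, $\mathcal N_\Gamma$ is smooth and $H^*(\mathcal N_\Gamma)=H^*(X_\Gamma)$.

**Step 2: convolution on conormal bundles.** By (3.2) and Poincaré duality,
$$\operatorname{Hom}_H(D_x,D_y)=H^*(\mathcal N_{yx}).$$
We claim that composition is $(-1)^r$ times pull–push through $\mathcal N_{zyx}$. Both operations are $H$-bilinear, and $H$ surjects onto each cohomology ring. It suffices to compare them on the two unit classes.

By (3.4), the composite of the unit classes is the intersection product of $[X_{zy}]$ and $[X_{yx}]$ in $X_y$. By the excess intersection formula [F, §6.3], this is $j_*c_r(\mathcal E)$, where $j:X_{zyx}\hookrightarrow X_{zx}$ and
$$\mathcal E=TX_y/(TX_{zy}+TX_{yx})\cong\Theta_{zyx}/\Theta_{zx}.$$
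The isomorphism follows from distributivity, and $\mathcal E$ has rank $r$.

On the other hand, $\mathcal N_{zyx}$ is a subbundle of $\mathcal N_{zx}|_{X_{zyx}}$ with quotient $\mathcal E^*$. Its class in $\mathcal N_{zx}$ is thus $j_*c_r(\mathcal E^*)=(-1)^rj_*c_r(\mathcal E)$. This proves the claim.

**Step 3: restriction to $\widetilde Y$.** Conormal vectors to $B$-stable subvarieties lie in $\mathfrak b^\perp=\mathfrak n$. We obtain a $B$-equivariant map
$$\nu:\mathcal N_\Gamma\to\mathfrak n/\mathfrak u,\qquad \widetilde Y_\Gamma=\nu^{-1}(e).$$
The orbit of $e$ is open, so $e$ is a regular value. Hence $\widetilde Y_\Gamma$ is smooth, and $\mathcal N_{zyx}$ is transverse to $\widetilde Y_{zx}$ inside $\mathcal N_{zx}$. Gysin maps commute with transverse restriction. So
$$\bigoplus_{x,y}\operatorname{Hom}_H(D_x,D_y)=\bigoplus_{x,y}H^*(\mathcal N_{yx})\longrightarrow\bigoplus_{x,y}H^*(\widetilde Y_{yx})\tag{4.2}$$
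takes composition to the product $*$.

**Step 4: $H^*(\widetilde Y_\Gamma)\cong H^*(X^\circ_\Gamma)$.** Let
$$\mathcal L_\Gamma=\nu^{-1}(e+[\mathfrak n_J,\mathfrak n_J]).$$
This is the set of $(p,\xi)\in\mathcal N_\Gamma$ whose $e_\alpha$-coefficient is $1$ for every $\alpha\in J$. The $N_J$-action makes it a fibre bundle over an affine space, with fibre $\widetilde Y_\Gamma$. So the inclusion $\widetilde Y_\Gamma\subset\mathcal L_\Gamma$ is a homotopy equivalence.

The fibre of $\mathcal N_\Gamma$ at a fixed point $w$ is a sum of root spaces. For a simple root $\alpha$, the weight $-\alpha$ occurs in $T_wX$ exactly when $s_\alpha w>w$. By (4.1), the fibre therefore contains $e_\alpha$ exactly when $s_\alpha w\not\le x$ for all $x\in\Gamma$.

The simple root coefficients are $N$-invariant functions on $\mathfrak n$. It follows that the coefficient map $\mathcal N_\Gamma\to\mathbb C^J$ is surjective on each fibre over $X^\circ_\Gamma$, and misses $(1,\dots,1)$ on every other fibre. Thus $\mathcal L_\Gamma$ is an affine bundle over $X_\Gamma^\circ$, which proves the assertion.

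The map (4.2) is therefore the restriction $H^*(X_{yx})\to H^*(X^\circ_{yx})$, which is Poincaré dual to (3.3). By Theorem A, it induces an algebra isomorphism
$$A_\Sigma\cong\Big(\bigoplus_{x,y}H^*(\widetilde Y_{yx}),\,*\Big).$$

**Step 5: passage to the Spaltenstein fibre.** Put $Y'_\Gamma=\{p:(p,e)\in\mathcal N_\Gamma\}$. Choose a cocharacter of $T$ that is zero on $J$ and positive on the other simple roots. It contracts $e+\mathfrak u$ to $e$, and $\widetilde Y_\Gamma$ is closed in $X\times(e+\mathfrak u)$. So (F4) applies, with core $Y'_\Gamma\times\{e\}$, and gives $H^*(\widetilde Y_\Gamma)\cong H^*(Y'_\Gamma)$.

It remains to prove that $Y'_x=Y_x$. At a point of $C_x$, the tangent space of $X_x$ is the image of $\mathfrak b$, which $e$ annihilates. Hence $Y'_x\cap C_x=\mathcal S\cap C_x$. As $Y'_x$ is closed, we only need this subset to be dense in it.

Apply (F4) to $X_x^\circ$ with the cocharacter $2\rho^\vee$. Since $\Omega_x$ is an upper set, the core is
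$$\mathcal K=\bigcup_{w\in\Omega_x}\big(X_x\cap\overline{B^-w}\big).$$
The projective variety $Y'_x$ lies in $X_x^\circ$ by Step 4. It is stable under $2\rho^\vee$, which rescales $e$. Hence $Y'_x\subset\mathcal K$.

The inclusions of $Y'_x$ and of $\mathcal K$ in $X^\circ_x$ both induce isomorphisms in cohomology. Thus $H^*_c(\mathcal K\setminus Y'_x)=0$. A nonempty complex variety has nonzero top compactly supported cohomology, so $Y'_x=\mathcal K$.

Finally, each Richardson variety $X_x\cap\overline{B^-w}$ is irreducible [R] and contains the point $x$. It therefore meets the open cell $C_x$ in a dense subset. ∎

## 5. Proof of Theorem C

Let $v_1,\dots,v_n$ be the standard basis, $E_r=\langle v_1,\dots,v_r\rangle$, and $d_i=a_1+\dots+a_i$. Identify $\Lambda$ with the words $w_1\cdots w_n$ containing $a_i$ copies of each letter $i$. The fixed flag of $w$ is $F_i=\langle v_r:w_r\le i\rangle$.

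Take $J=\{s_{k+1},\dots,s_{n-1}\}$. In this notation, $\mathcal Q_k(\mathbf a)$ is the graded Serre quotient of $\mathcal O^J_\lambda$ that retains the words with
$$w_1\ge\dots\ge w_k,\qquad w_{k+1}<\dots<w_n.$$
There is exactly one such word $w(S)$ for each $m$-element set $S=\{w_{k+1},\dots,w_n\}$. Let $\Sigma$ be the set of these words, so that $\mathcal Q_k(\mathbf a)\simeq\operatorname{gmod-}A_\Sigma$. We write $S$ for $w(S)$ in subscripts.

### 5.1 The Schubert varieties

For integers $0\le b_1\le\dots\le b_\ell\le n$, put $X(b)=\{F:F_i\subset E_{b_i}\text{ for all }i\}$. Choosing $F_1,F_2,\dots$ in turn shows that $X(b)$ is empty or is a tower of Grassmann bundles of dimension $\sum_i a_i(b_i-d_i)$. In the second case it is a smooth Schubert variety. Its fixed points are the words with $b_{w_r}\ge r$ for all $r$.

Once the first $i-1$ conditions hold, the $i$-th is the vanishing of the bundle map $F_i/F_{i-1}\to\mathbb C^n/E_{b_i}$. This section vanishes transversally, along a sub-Grassmannian in each fibre. Hence
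$$[X(b)]=\prod_iU_i^{\,n-b_i}\cap[X],\tag{5.1}$$
where the class of the empty set is zero.

The word $w(S)$ lies in $X(b(S))$. Each occurrence of the letter $i$ in $w(S)$ has exactly $b_i(S)-d_i$ larger letters to its left. So the number of inversions of $w(S)$ is $\dim X(b(S))$, and $X_S=X(b(S))$.

Since $X(b)\cap X(b')=X(\min(b,b'))$, the set $\Sigma$ satisfies the hypotheses of Theorems A and B.

Let $w\in X_S$ and $k<r<n$. Then $s_rw\in X_S$ exactly when $b_{w_r}(S)\ge r+1$. Also $b_{w_n}(S)=n$ holds automatically if $m>0$. Therefore
$$\Omega_S=\{w:b_{w_r}(S)=r\text{ for all }r>k\}.$$
Thus $\Omega_S\cap\Omega_{S'}$ consists of the words with $w_{k+j}\in I_j:=I_j(S,S')$ for $1\le j\le m$. There are $k!\prod_j a_{t_j}/\prod_i a_i!$ words with prescribed distinct final letters $t_1,\dots,t_m$. Summing over these letters gives
$$|\Omega_S\cap\Omega_{S'}|=\frac{k!\prod_{j=1}^m a(I_j)}{\prod_i a_i!}.\tag{5.2}$$

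### 5.2 A surjection $A_k(\mathbf a)\to A_\Sigma$

Put $\beta=\min(b(S),b(S'))$. By (5.1), multiplication by $\prod_iU_i^{\,b_i(S')-\beta_i}$ sends $[X_{S'}]$ to $[X(\beta)]$. It defines a map $\phi_{SS'}:D_{S'}\to D_S$. Since $X(\beta)$ is smooth, (3.2) shows that $\phi_{SS'}$ generates the Hom space over $H$. Comparing exponents, using $\max(t,0)=(|t|+t)/2$, gives
$$\phi_{SS'}\phi_{S'S''}=\prod_iU_i^{g_i}\,\phi_{SS''}.$$

For $1\le j\le m$, the set $I_j$ is an initial segment of $\{i:\beta_i=k+j\}$. So the sequence $\beta'$ obtained from $\beta$ by subtracting $1$ on $I_j$ is weakly increasing. By (5.1),
$$U_{I_j}\cap[X(\beta)]=[X(\beta')].$$
Every fixed point $w$ of $X(\beta')$ has $\beta'_{w_{k+j}}\ge k+j$, and hence $w_{k+j}\notin I_j$. So this class is zero, or is a Schubert class indexed outside $\Omega_S\cap\Omega_{S'}$. By Theorem A, $U_{I_j}\phi_{SS'}$ is illicit.

Hence $f_{SS'}\mapsto\phi_{SS'}$ defines a surjective algebra homomorphism $A_k(\mathbf a)\to A_\Sigma$. It preserves degrees, by Theorem A and the formula for $\dim X(b)$.

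### 5.3 Injectivity and flatness

If some $I_j$ is empty, both $(S,S')$ summands vanish. Assume that all $I_j$ are nonempty.

Let $R=\mathbb Z[u_{i,r}:1\le i\le\ell,\ 1\le r\le a_i]$, with $\deg u_{i,r}=2r$ and $U_i=u_{i,a_i}$. Define $\epsilon_r\in R$ by
$$\prod_i(1+u_{i,1}t+\dots+u_{i,a_i}t^{a_i})=1+\epsilon_1t+\dots+\epsilon_nt^n.$$
Borel's presentation is $H^*(X;\mathbb Z)=R/(\epsilon_1,\dots,\epsilon_n)$, with $u_{i,r}=c_r((F_i/F_{i-1})^*)$.

Modulo $U_{I_j}$, the product of the factors indexed by $I_j$ has degree at most $a(I_j)-1$ in $t$. The sets $I_j$ are disjoint. So modulo all the $U_{I_j}$ we have $\epsilon_r=0$ for $r>n-m=k$. Consequently
$$H^*(X;\mathbb Z)/(U_{I_1},\dots,U_{I_m})=R/(U_{I_1},\dots,U_{I_m},\epsilon_1,\dots,\epsilon_k).$$

Over any field, this is a finite-dimensional quotient of a polynomial ring in $n$ variables by $n$ homogeneous elements of positive degree. These elements therefore form a regular sequence. The dimension of the quotient is the product of their degrees divided by the product of the degrees of the variables. This equals (5.2), so the surjection is an isomorphism. Parts 1 and 2 follow.

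The dimension is the same over every field, so the integral quotient is free over $\mathbb Z$. Lift a homogeneous basis of it to $R/(U_{I_1},\dots,U_{I_m})$. The lifts span over $\mathbb Z[\epsilon_1,\dots,\epsilon_k]$ by the graded Nakayama lemma. They are independent because the sequence is regular over $\mathbb Q$. Therefore
$$\mathcal B\otimes_{\mathbb Z[U]}R=\mathcal B[u_{i,r}:r<a_i]$$
is free over $\mathbb Z[\epsilon_1,\dots,\epsilon_k]$, with special fibre $\mathcal B\otimes_{\mathbb Z[U]}H^*(X;\mathbb Z)$. This proves part 3.

### 5.4 Translation functors

Let $\hat{\mathbf a}$ refine $\mathbf a$, with projection $\pi:\hat X\to X$ and $\hat H=H^*(\hat X)$. Obtain $\hat S$ from $S$ by replacing each $i\in S$ by the index of the first part into which $a_i$ is split.

For every part $i'$ of $i$ we have $b_{i'}(\hat S)=b_i(S)$. Moreover $\pi^*U_i$ is the product of the corresponding $U_{i'}$. By (5.1), $D_S$ is isomorphic to the ideal of $H$ generated by $\prod_iU_i^{\,n-b_i(S)}$. Since $\hat H$ is free over $H$, we get
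$$\hat H\otimes_HD_S\cong D_{\hat S},\qquad 1\otimes\phi_{SS'}=\phi_{\hat S\hat S'}.$$

The two translation functors are adjoint and preserve the parabolic subcategories. So translation out of the wall commutes with taking the largest parabolic quotient. By (F1), it sends $P^J_S$ to $P^J_{\hat S}$, and it acts on morphisms by the (generally non-unital) homomorphism
$$A_k(\mathbf a)\to A_k(\hat{\mathbf a}),\qquad h\,f_{SS'}\mapsto\pi^*(h)\,f_{\hat S\hat S'}.\tag{5.3}$$
A right exact functor is determined by its restriction to projectives. Hence translation out of the wall is induction along (5.3). Its right adjoint, translation onto the wall, is restriction. Both statements hold up to the normalisation of grading shifts. ∎

## 6. Sartori's convolution inside the hook fibre

In the setting of Section 5, $e$ has Jordan type $(m,1^k)$, and $\mathcal S=\{F:eF_i\subset F_{i-1}\text{ for all }i\}$. We now express the product using only the projective varieties $Y_\Gamma$.

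Write $S=\{i_1<\dots<i_m\}$, and put $i_0=1$ and $i_{m+1}=\ell+1$. For a list $\Gamma$ of subsets and $0\le j\le m$, set
$$p_j=\max_{S\in\Gamma}i_j,\qquad q_j=\min_{S\in\Gamma}i_{j+1}-1,\qquad I_j(\Gamma)=[p_j,q_j].$$
For two subsets this agrees with the earlier definition.

**Proposition D.** *Each $Y_\Gamma$ is smooth and projective, or empty. Let $\Gamma=(S,S',S'')$, let $\iota:Y_\Gamma\hookrightarrow Y_{SS''}$ be the inclusion, and put*
$$\mathcal F=F_{q_0(S,S'')}/F_{q_0(\Gamma)},\qquad \delta=\sum_{j=1}^m\big(d_{q_j(S,S'')}-d_{q_j(\Gamma)}\big).$$
*Under the isomorphism $A_k(\mathbf a)\cong\bigoplus H^*(Y_S\cap Y_{S'})$, the product is*
$$\alpha*\beta=(-1)^\delta\,\iota_*\big(\alpha|_{Y_\Gamma}\cup\beta|_{Y_\Gamma}\cup c_{\rm top}(\mathcal F^*)\big).$$

*Proof.* Put $V_j=\langle v_{k+1},\dots,v_{k+j}\rangle$. For any nonempty intervals $[p_1,q_1]<\dots<[p_m,q_m]$, consider the variety
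$$\{F:\ V_j\subset F_{q_j}\text{ and }F_{p_j-1}\subset E_{k+j-1}\text{ for }1\le j\le m\}.\tag{6.1}$$
If $i$ lies in no $[p_j,q_j-1]$, then $F_i=K_i\oplus V_h$, where $h$ is the number of intervals ending at or before $i$. These $K_i$ form an arbitrary partial flag of fixed type in $E_k$. The remaining $F_i$ form an arbitrary partial flag of fixed type in each $F_{q_j}/F_{p_j-1}$. So (6.1) is a tower of flag bundles, and is smooth and irreducible.

We claim that for the intervals of a single subset $S$, the variety (6.1) is $Y_S$. It lies in $X_S$ and contains the point $w(S)$. It also lies in $\mathcal S$: we have $eF_i=0$ for $i<i_1$, while for $i_j\le i<i_{j+1}$ with $j\ge1$,
$$eF_i\subset eE_{k+j}=V_{j-1}\subset F_{i-1}.$$
By irreducibility it is contained in $Y_S$. Conversely, a flag in $\mathcal S\cap C_S$ satisfies $F_i+E_k=E_{b_i(S)}$. Hence $F_{i_j-1}\supset eF_{i_j}=V_{j-1}$, and the flag lies in (6.1). This proves the claim.

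Intersecting, we see that $Y_\Gamma$ is given by (6.1) for the intervals $I_j(\Gamma)$. It is empty if some $I_j(\Gamma)$ with $j\ge1$ is empty, since (6.1) would then force $V_j\subset E_{k+j-1}$.

The isomorphism of Theorem B is $H$-linear and sends $f_{SS'}$ to $1$. It therefore suffices to show that the stated formula gives $1*1=\prod_iU_i^{g_i}$.

Suppose that some $I_j(\Gamma)$ with $j\ge1$ is empty. Then $g_i\ge1$ for all $i\in I_j(S,S'')$, and both sides are zero.

Otherwise, for each $i$ the three numbers $b_i(S),b_i(S'),b_i(S'')$ differ by at most one. Indeed, if $k+j$ lay strictly between two of them, every element of $I_j(\Gamma)$ would be both greater and smaller than $i$. It follows that
$$\prod_iU_i^{g_i}=\prod_{j=0}^mU_{I_j(S,S'')\setminus I_j(\Gamma)}.\tag{6.2}$$
The factor with $j=0$ is $c_{\rm top}(\mathcal F^*)$.

For $j\ge1$, shrink $I_j(S,S'')$ to $I_j(\Gamma)$ one endpoint at a time. Suppose the current interval is $[p,q]$.

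- Removing $p$ imposes the vanishing of the coordinate $v_{k+j}^*$, viewed as a section of $(F_p/F_{p-1})^*$. This contributes $U_p$.
- Removing $q$ imposes the vanishing of $v_{k+j}$, viewed as a section of $F_q/F_{q-1}$. This contributes $(-1)^{a_q}U_q$.

Both sections vanish transversally, because they come from a nonzero covector and a nonzero vector of $F_q/F_{p-1}$, whose flags vary freely. So $\iota_*1$ is $(-1)^\delta$ times the product of the factors of (6.2) with $j\ge1$. This proves the formula. ∎

For $\mathbf a=(1^n)$, Proposition D recovers the full algebra $A_{n,k}$ by convolution inside the hook Springer fibre, as Sartori conjectured.
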